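\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sign}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Generalized Hurwitz functions of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the number of sign changes in the odd Hurwitz minors, and separately in the even ones, of an arbitrary real entire function $f$. Cancel the pairs $\pm\lambda$ among the zeroes of $f$ and list the rest by increasing modulus. Then the odd minors count the zeroes in the right half-plane that stand in odd places, and the even minors count those in even places. The only exception occurs when $f(-z)/f(z)$ violates an explicit growth condition, and then both numbers are infinite. This extends the theory of generalized Hurwitz polynomials and shifted Hermite--Biehler functions from index zero to every index, and to functions with infinitely many zeroes in the right half-plane. We also parametrize the functions of finite index and treat matrix-valued functions.
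\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\Delta_1,\Delta_2,\ldots$ be the Hurwitz minors of a real polynomial with positive leading coefficient and without pairs of opposite zeroes. By the Routh--Hurwitz theorem~\cite{Gantmacher}, the number of its zeroes in the right half-plane is
\[
\V(1,\Delta_1,\Delta_3,\ldots)+\V(1,\Delta_2,\Delta_4,\ldots),
\]
where $\V$ counts sign changes. Stable polynomials are those for which both summands vanish. M.\,Tyaglov~\cite{Tyaglov} described the zero location when one summand vanishes, and so arrived at the \textit{generalized Hurwitz} polynomials. Equivalently, he described the polynomials $p(z)=p_0(z^2)+zp_1(z^2)$ for which $p_1/p_0$ is an \textit{R}-function, that is, maps the upper half-plane to the lower one. In this paper we express each summand in terms of the zeroes, whatever its value, and we do so for all real entire functions.

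Let $f$ be real and entire with $f(0)>0$. Cancel the pairs $\pm\lambda$ among its zeroes, and list the remaining ones as $|\lambda_1|\leqslant|\lambda_2|\leqslant\cdots$, keeping conjugate pairs together. Our main result, Theorem~\ref{Th.main}, states that
\[
\begin{aligned}
\V(1,\Delta_1,\Delta_3,\ldots)&=\#\{j\ \text{odd}:\ \Re\lambda_j>0\},\\
\V(1,\Delta_2,\Delta_4,\ldots)&=\#\{j\ \text{even}:\ \Re\lambda_j>0\}
\end{aligned}
\]
if $f(-z)/f(z)$ satisfies the Phragm\'en--Lindel\"of condition~\eqref{G} below, and that both left-hand sides are infinite if it does not. The condition holds automatically for polynomials and for functions of minimal exponential type. Multiple zeroes and vanishing minors are allowed, and either count may be infinite while the other is finite.

Sections~\ref{sec.aux} and~\ref{sec.assoc} contain the tools. In Section~\ref{sec.index} we prove an index formula for meromorphic matrix functions, Theorem~\ref{Th.index}. Section~\ref{sec.GH} derives the formul\ae\ above from it. There we also parametrize the entire functions for which one of the two counts is finite (Theorem~\ref{Th.param}). For polynomials we show that no finer identity between the signs of the minors and the half-planes of the zeroes is possible (Theorem~\ref{Th.optimal}).

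The closest earlier results are the following. Besides~\cite{Tyaglov}, polynomials of index zero were studied by V.\,Pivovarchik~\cite{Pivovarchik}. V.\,Pivovarchik and H.\,Woracek~\cite{PW1,PW2} obtained the corresponding zero distribution for entire functions. They too consider index zero, and they work within the class of indefinite Hermite--Biehler functions, which have only finitely many zeroes in the relevant half-plane. The case where both counts vanish goes back to J.\,Grommer and M.\,G.\,Krein, see~\cite{ChebMei,Dyachenko}. For matrix polynomials with Hermitian Markov parameters, X.\,Zhan and A.\,Dyachenko~\cite{ZD} expressed the \textit{sum} of the two indices through the zeroes. To our knowledge, the separate formul\ae\ are new even for scalar polynomials.

Several ingredients of the proof are familiar. The splitting of a kernel into its even and odd parts underlies the relations between $q(z)$, $zq(z)$ and $zq(z^2)$ studied by M.\,Kaltenb\"ack, H.\,Winkler and H.\,Woracek~\cite{KWW}. The signs we attach to real poles are a form of the sign characteristic~\cite{GLR}. The contour integral in Lemma~\ref{lem.upper} is modelled on the completeness relation of scattering theory~\cite{Marchenko}. It requires no control of the number of poles, and this is what lets us treat infinitely many zeroes.

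\section{Auxiliary definitions and theorems}\label{sec.aux}

For a Hermitian form $T$, let $\ind_-T\in\{0,1,\ldots,\infty\}$ be the supremum of the dimensions of the subspaces on which $T$ is negative definite, and let $\ind_+T=\ind_-(-T)$. Infinite matrices act on finitely supported vectors. We write $g^{\#}(z)=g(\bar z)^*$ and $\Pi=\{z:\Re z>0\}$. A set is called \textit{symmetric} if it is invariant under complex conjugation.

\subsection{Hankel matrices and Hurwitz minors}

The number $\V(1,D_1,D_2,\ldots)$ of sign changes is calculated by the Frobenius rule. If all terms from some point on vanish, they are dropped. In any other group of zeroes $D_{i+1}=\cdots=D_{i+j}=0$ with $D_i\neq0$, the term $D_{i+k}$ is given the sign of $(-1)^{k(k-1)/2}D_i$.

\begin{theorem}[Kronecker, Frobenius; see~\cite{Gantmacher,HT}]\label{Th.Frob}
If $T$ is an infinite real Hankel matrix with leading principal minors $D_j$, then $\ind_-T=\V(1,D_1,D_2,\ldots)$.
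\end{theorem}

Indeed, the theorem of Frobenius gives the negative index of each nonsingular leading section. By Kronecker's theorem, either there are infinitely many such sections or the order of the last one is the rank of $T$.

Consider a real entire function
\begin{equation}\label{f}
f(z)=\sum_{k\geqslant0}a_kz^k=f_0(z^2)+zf_1(z^2),\qquad a_0>0.
\end{equation}
Its Hurwitz minors are $\Delta_j=\det(a_{2k-i})_{i,k=1}^{j}$, where $a_k=0$ for $k<0$. Its \textit{associated function} is $\Phi(u)=f_1(u)/f_0(u)=\sum_{k\geqslant0}\varphi_ku^k$. Put
\begin{equation}\label{T}
T_1=(\varphi_{i+k})_{i,k\geqslant0},\qquad T_2=(-\varphi_{i+k+1})_{i,k\geqslant0}.
\end{equation}
By Hurwitz's formul\ae\ (see~\cite[Section~2]{Tyaglov}), the leading principal minor of $T_r$ of order $j$ equals $\Delta_k/a_0^k$ with $k=2j-2+r$. These are identities in finitely many coefficients, so they hold for power series. Therefore
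\begin{equation}\label{V=ind}
\V(1,\Delta_r,\Delta_{r+2},\ldots)=\ind_-T_r,\qquad r=1,2.
\end{equation}

\subsection{Hermitian kernels}

Let $D$ be a symmetric domain containing $0$. Let $K$ be an $m\times m$ matrix function holomorphic on $D\times D$, with $K(z,w)^*=K(\bar w,\bar z)$. For $U\subset D$, let $\mathcal L(U)$ be the space of finite formal sums $\sum c_a\delta_{w_a}$ with $w_a\in U$ and $c_a\in\mathbb C^m$. It carries the Hermitian form
\[
\Big[\sum c_a\delta_{w_a},\sum c'_b\delta_{w'_b}\Big]=\sum_{a,b}c_a^*K(\bar w_a,w'_b)c'_b .
\]
The following fact is standard, cf.~\cite{ADRS}.

\begin{lemma}\label{lem.kernel}
Let $K(z,w)=\sum K_{ik}z^iw^k$ near the origin. For every nonempty open set $U\subset D$, the negative index of this form on $\mathcal L(U)$ equals $\ind_-(K_{ik})$.
\end{lemma}

\begin{proof}
Let $D'$ be a symmetric domain with compact closure in $D$ that contains $0$ and meets $U$. Regard $c\delta_w$ as the functional $\psi\mapsto\psi(w)c$ on the Bergman space of row vector functions on $D'$. Since $K$ is bounded on $D'\times D'$, the form extends to a bounded form on the dual space. By the identity theorem, $\mathcal L(U\cap D')$ is dense in the dual. So is the span of the Taylor coefficient functionals at $0$, on which the form has the matrix $(K_{ik})$. A bounded form has the same negative index on all dense subspaces. It remains to exhaust $D$ by such domains $D'$.
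\end{proof}

This common value is called the \textit{number of negative squares} of $K$.

\subsection{Growth in the right half-plane}

For a meromorphic scalar or matrix function $S$ we consider two conditions:
\begin{equation}\label{G}\tag{G}
\liminf_{\rho\to\infty}\frac1\rho\int_{-\pi/2}^{\pi/2}\log^+\|S(\rho e^{i\theta})\|\cos\theta\,d\theta=0,
\end{equation}
and, for some constant $C$,
\begin{equation}\label{G*}\tag{G$^*$}
\|S(z)\|\leqslant C\,\frac{|z|}{|\Im z|}\quad\text{for all nonreal $z\in\Pi$ with $|z|$ large enough.}
\end{equation}
Clearly, \eqref{G*} implies~\eqref{G}.

\begin{theorem}[Phragm\'en--Lindel\"of; {\cite[Theorem~1]{dB}}]\label{Th.PL}
If a scalar function is holomorphic in $\overline\Pi$, satisfies~\eqref{G}, and is bounded by $1$ on the imaginary axis, then it is bounded by $1$ in $\Pi$.
\end{theorem}

\begin{lemma}\label{lem.h}
Let $0<\mu_1<\nu_1<\mu_2<\nu_2<\cdots$ tend to infinity. Then
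\begin{equation}\label{h}
h(z)=\prod_k\frac{(\mu_k+z)(\nu_k-z)}{(\mu_k-z)(\nu_k+z)}
\end{equation}
is meromorphic in $\mathbb C$, and $\big|\log|h(\rho e^{i\theta})|\big|\leqslant\log\cot(|\theta|/2)$ for $0<|\theta|\leqslant\pi/2$.
\end{lemma}

\begin{proof}
The $k$th factor is $1+2z(\nu_k-\mu_k)/((\mu_k-z)(\nu_k+z))$, and $\sum(\mu_k^{-1}-\nu_k^{-1})\leqslant\mu_1^{-1}$. So the product converges. For $z=\rho e^{i\theta}$, the function $\psi(t)=\log|(t+z)/(t-z)|$ increases from $0$ to $\log\cot(|\theta|/2)$ on $[0,\rho]$, and then decreases to $0$. The estimate follows, since $\log|h(z)|=\sum(\psi(\mu_k)-\psi(\nu_k))$ and the intervals $(\mu_k,\nu_k)$ are disjoint.
\end{proof}

\begin{lemma}\label{lem.factor}
Let $\gamma$ be a real meromorphic function that satisfies~\eqref{G} and is bounded by $1$ on the imaginary axis. Suppose that its poles in $\Pi$ consist of a finite symmetric family $\Lambda_0$, counted with multiplicities, and possibly an infinite sequence of simple poles $\mu_1<\mu_2<\cdots$. In the latter case suppose that $\gamma$ has a zero $\nu_k$ in each interval $(\mu_k,\mu_{k+1})$. Put
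\begin{equation}\label{b}
b(z)=\prod_{\lambda\in\Lambda_0}\frac{\lambda+z}{\lambda-z},
\end{equation}
and define $h$ by~\eqref{h}, or put $h=1$ if there are no $\mu_k$. Then $\gamma/(bh)$ is holomorphic and bounded by $1$ in $\overline\Pi$. In particular, $\gamma$ satisfies~\eqref{G*}.
\end{lemma}

\begin{proof}
The quotient is holomorphic in $\overline\Pi$ by construction, and $|b|=|h|=1$ on the imaginary axis. Since $|b|\geqslant1$ in $\Pi$, Lemma~\ref{lem.h} gives
\[
\log^+|\gamma/(bh)|\leqslant\log^+|\gamma|+\log\cot(|\theta|/2).
\]
Thus Theorem~\ref{Th.PL} applies. Finally, $b$ is bounded near infinity and $|h|\leqslant2/|\sin\theta|$.
\end{proof}

\section{Associated functions and their poles}\label{sec.assoc}

Throughout Sections~\ref{sec.assoc} and~\ref{sec.index}, $\Phi(u)=\sum\varphi_ku^k$ is an $m\times m$ matrix function which is meromorphic in $\mathbb C$, is holomorphic at $0$, and has Hermitian coefficients $\varphi_k$. Define $T_1$ and $T_2$ by~\eqref{T}, and put
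\[
\kappa_r=\ind_-T_r,\qquad S(z)=\big(I-z\Phi(z^2)\big)\big(I+z\Phi(z^2)\big)^{-1}.
\]
If $\Phi$ is associated with $f$, then $S(z)=f(-z)/f(z)$. In general,
\[
S(0)=I,\qquad S^{\#}=S,\qquad S(z)S(-z)=I.
\]
Hence $S$ is unitary on the imaginary axis and has no poles there. Let $D$ be the complement of the set of its poles.

Fix $r\in\{1,2\}$ and put
\begin{equation}\label{K}
G=(-1)^rS,\qquad K(z,w)=\frac{I-G(z)G(w)}{z+w}+\frac{G(z)-G(w)}{z-w}.
\end{equation}
The singularities at $z=\pm w$ are removable, so $K$ is holomorphic on $D\times D$. Also, $K(z,w)^*=K(\bar w,\bar z)$.

\begin{lemma}\label{lem.K}
The kernel $K$ has $\kappa_r$ negative squares.
\end{lemma}

\begin{proof}
Let $X=z\Phi(z^2)$ and $Y=w\Phi(w^2)$, with $z$ and $w$ near $0$. Then
\[
\begin{aligned}
(I+X)\big(I-S(z)S(w)\big)(I+Y)&=2(X+Y),\\
(I+X)\big(S(z)-S(w)\big)(I+Y)&=2(Y-X).
\end{aligned}
\]
Consequently, $\frac14(I+X)K(z,w)(I+Y)$ equals
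\[
\begin{aligned}
\frac{z^2\Phi(z^2)-w^2\Phi(w^2)}{z^2-w^2}&=\sum_{i,k}\varphi_{i+k}z^{2i}w^{2k}&&\text{for } r=1,\\
-zw\,\frac{\Phi(z^2)-\Phi(w^2)}{z^2-w^2}&=-\sum_{i,k}\varphi_{i+k+1}z^{2i+1}w^{2k+1}&&\text{for } r=2.
\end{aligned}
\]
On a small disc this transformation of $K$ is a congruence. Now apply Lemma~\ref{lem.kernel} to both kernels.
\end{proof}

\begin{definition}\label{def.N}
Let $\lambda$ be a pole of $S$ of order $d$ with principal part $-\sum_{j=1}^dA_j(z-\lambda)^{-j}$. Put $H_\lambda=(A_{i+k+1})_{i,k=0}^{d-1}$, where $A_j=0$ for $j>d$. Then $H_{\bar\lambda}=H_\lambda^*$, and we define
\[
\begin{aligned}
N_1&=\sum_{\lambda\in\Pi,\ \Im\lambda>0}\rank H_\lambda+\sum_{\mu>0}\ind_+H_\mu,\\
N_2&=\sum_{\lambda\in\Pi,\ \Im\lambda>0}\rank H_\lambda+\sum_{\mu>0}\ind_-H_\mu,
\end{aligned}
\]
where the sums run over the poles of $S$.
\end{definition}

For a finite symmetric set $\Omega\subset\Pi$ of poles and a $\mathbb C^m$-valued function $g$ holomorphic near $\Omega$, put
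\[
Q_\Omega(g)=-\sum_{\lambda\in\Omega}\Res_{\lambda}\,g^{\#}Gg .
\]

\begin{lemma}\label{lem.Q}
The negative index of the Hermitian form $Q_\Omega$ equals the contribution of $\Omega$ to $N_r$, and it is attained on vector polynomials. If $N_r<\infty$, then all but finitely many poles of $G$ in $\Pi$ are real and simple and have negative semidefinite residues.
\end{lemma}

\begin{proof}
Let $\mathbf g_\lambda$ be the column of the first $d$ Taylor coefficients of $g$ at $\lambda$. Then
\[
Q_\Omega(g)=(-1)^r\sum_{\lambda\in\Omega}\mathbf g_{\bar\lambda}^*H_\lambda\mathbf g_\lambda,
\]
and the columns $\mathbf g_\lambda$ of a polynomial can be prescribed arbitrarily. A nonreal pair contributes the block $\pm\left(\begin{smallmatrix}0&H_\lambda^*\\H_\lambda&0\end{smallmatrix}\right)$, which has $\rank H_\lambda$ negative eigenvalues. This proves the first assertion.

For a real pole of order $d\geqslant2$, the last diagonal block of $H_\mu$ is zero while its last block row is not. So $H_\mu$ is indefinite. Thus every nonreal pair and every multiple real pole contributes to $N_r$. So does every simple real pole of $G$ whose residue has a positive eigenvalue.
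\end{proof}

\section{The index formula}\label{sec.index}

\begin{theorem}\label{Th.index}
If $S$ satisfies~\eqref{G}, then $\kappa_1=N_1$ and $\kappa_2=N_2$, whether these numbers are finite or not. If $S$ does not satisfy~\eqref{G}, then $\kappa_1=\kappa_2=\infty$.
\end{theorem}

The proof consists of four lemmas, in which $r$, $G$ and $K$ are as in~\eqref{K}.

\begin{lemma}\label{lem.lower}
The inequality $\kappa_r\geqslant N_r$ always holds.
\end{lemma}

\begin{proof}
Let $\Omega\subset\Pi$ be a finite symmetric set of poles. Let $\Gamma\subset\Pi$ be a symmetric union of small positively oriented circles centred at its points. For a vector polynomial $g$, put
\[
J(g)=\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Gamma g^{\#}(z)K(z,w)g(w)\,dw\,dz .
\]
Since $K$ is holomorphic, we may enlarge the circles of the $w$-integration slightly and then integrate the terms of~\eqref{K} separately. The terms $I/(z+w)$ and $-G(w)/(z-w)$ give zero, as one sees by integrating in $z$ first. The term $G(z)/(z-w)$ gives $Q_\Omega(g)$, as one sees by integrating in $w$ first. In the remaining term we write $1/(z+w)=\int_0^\infty e^{-t(z+w)}dt$. The result is
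\[
J(g)=Q_\Omega(g)-\int_0^\infty|v(t)|^2dt,\qquad v(t)=\frac1{2\pi i}\oint_\Gamma e^{-tw}G(w)g(w)\,dw.
\]
Hence $J$ is negative definite on every subspace on which $Q_\Omega$ is.

On a finite-dimensional space of polynomials, $J$ is the limit of Riemann sums $[x_g,x_g]$, where $x_g=\frac1{2\pi i}\sum_bg(w_b)\Delta w_b\,\delta_{w_b}\in\mathcal L(D)$ is linear in $g$. By Lemma~\ref{lem.K}, $\kappa_r\geqslant\ind_-Q_\Omega$. Since $\Omega$ is arbitrary, Lemma~\ref{lem.Q} completes the proof.
\end{proof}

\begin{lemma}\label{lem.necessity}
If $\kappa_r<\infty$, then $S$ satisfies~\eqref{G*}.
\end{lemma}

\begin{proof}
Choose $e_1,\ldots,e_{\kappa_r}\in\mathcal L(D)$ whose Gram matrix is $-I$. For any $e\in\mathcal L(D)$, the vector $e+\sum_j[e_j,e]e_j$ is orthogonal to all $e_j$, so its square is nonnegative:
\begin{equation}\label{Bessel}
[e,e]+\sum_j|[e_j,e]|^2\geqslant0.
\end{equation}
Let $z=x+iy\in D$ with $x>0$ and $y\neq0$, and let $\sigma=\|G(z)\|$. Take $e=\xi\delta_z$, where $|\xi|=1$ and $|G(z)\xi|=\sigma$. Then
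\[
[e,e]=\frac{1-\sigma^2}{2x}+\frac{\Im(\xi^*G(z)\xi)}{y}\leqslant\frac{1-\sigma^2}{2x}+\frac{\sigma}{|y|}.
\]
For large $|z|$, formula~\eqref{K} gives $\sum_j|[e_j,e]|^2\leqslant C(1+\sigma)^2/|z|^2$ with $C$ independent of $z$. Multiplying~\eqref{Bessel} by $2x/(1+\sigma)$, we obtain
\[
\sigma-1\leqslant\frac{2x}{|y|}+\frac{2C(1+\sigma)}{|z|}.
\]
If also $|z|\geqslant4C$, then $\sigma\leqslant3+4x/|y|\leqslant5|z|/|y|$. In particular, there are no nonreal poles of large modulus in $\Pi$.
\end{proof}

\begin{lemma}\label{lem.upper}
If $S$ satisfies~\eqref{G*}, then $\kappa_r\leqslant N_r$.
\end{lemma}

\begin{proof}
Fix distinct points $w_1,\ldots,w_n\in D\cap\Pi$. For $c=(c_1,\ldots,c_n)\in(\mathbb C^m)^n$ put
\[
W(c)=\sum_{a,b}c_a^*K(\bar w_a,w_b)c_b .
\]
By Lemmas~\ref{lem.kernel} and~\ref{lem.K}, it suffices to prove that $\ind_-W\leqslant N_r$. Define
\[
g(s)=\sum_b\left(\frac{c_b}{s-w_b}-\frac{G(w_b)c_b}{s+w_b}\right),\qquad k(s)=\sum_ac_a^*K(\bar w_a,s).
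\]
Directly from~\eqref{K},
\begin{equation}\label{k}
k(s)=g^{\#}(s)G(s)-g^{\#}(-s).
\end{equation}

Let $\rho\in D$ be a large positive number, and let $\Omega$ be the set of poles of $G$ in the half-disc $\Pi\cap\{|s|<\rho\}$. Put $\chi(s)=1-s^2/\rho^2$. We integrate $\frac1{2\pi i}\chi^2kg$ over the boundary of the half-disc.

The residue of $\chi^2kg$ at $w_b$ is $\chi(w_b)^2k(w_b)c_b$. These residues add up to $W(c)+O(|c|^2\rho^{-2})$. By~\eqref{k}, the residues at the points of $\Omega$ add up to $-Q_\Omega(\chi g)$. There are no other poles in the half-disc.

On the arc $s=\rho e^{i\theta}$ we have $|\chi(s)|=2|\sin\theta|$, so $\chi^2G$ is bounded uniformly in $\rho$ by~\eqref{G*}. Since $g(s)=O(|c|/\rho)$ there, the arc contributes $O(|c|^2/\rho)$.

By~\eqref{k}, the diameter, which is traversed downwards, contributes
\[
\frac1{2\pi}\int_{-\rho}^{\rho}\chi(iy)^2\Big(|g(iy)|^2-g(-iy)^*G(iy)g(iy)\Big)dy .
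\]
The matrix $G(iy)$ is unitary, and the weight $\chi(iy)^2$ is positive and even. By the Cauchy--Schwarz inequality, this integral has nonnegative real part.

The residue theorem therefore yields
\[
Q_\Omega(\chi g)\leqslant W(c)+C|c|^2/\rho,
\]
with $C$ independent of $c$ and $\rho$. If $W$ is negative definite on a subspace, then so is the form $c\mapsto Q_\Omega(\chi g)$ for large $\rho$. By Lemma~\ref{lem.Q}, the dimension of this subspace is at most $N_r$.
\end{proof}

\begin{lemma}\label{lem.upgrade}
If $S$ satisfies~\eqref{G} and $N_r<\infty$, then $S$ satisfies~\eqref{G*}.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector and $\gamma=\xi^*G\xi$. This real meromorphic function satisfies~\eqref{G} and is bounded by $1$ on the imaginary axis. By Lemma~\ref{lem.Q}, all but finitely many of its poles in $\Pi$ are real and simple with negative residues. Between two consecutive large poles, $\gamma$ runs from $-\infty$ to $+\infty$ and so has a zero. By Lemma~\ref{lem.factor}, $\gamma$ satisfies~\eqref{G*}. By polarization, the entries of $G$ are linear combinations of finitely many such functions.
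\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.index}]
If~\eqref{G} fails, then so does~\eqref{G*}, and $\kappa_r=\infty$ by Lemma~\ref{lem.necessity}. Suppose that~\eqref{G} holds. Lemma~\ref{lem.lower} gives $\kappa_r\geqslant N_r$. If $N_r<\infty$, then Lemmas~\ref{lem.upgrade} and~\ref{lem.upper} give the opposite inequality.
\end{proof}

\section{Generalized Hurwitz functions}\label{sec.GH}

\subsection{General theory}

Let $f$ be as in~\eqref{f}, and let $S(z)=f(-z)/f(z)$.

\begin{definition}\label{def.reduced}
The \textit{reduced zeroes} $\lambda_1,\lambda_2,\ldots$ of $f$ are the poles of $S$, repeated according to multiplicity. In other words, they are the zeroes of $f$ that remain after all pairs $\pm\lambda$ have been cancelled. We list them so that $|\lambda_1|\leqslant|\lambda_2|\leqslant\cdots$, the nonreal ones come in consecutive conjugate pairs, and equal real ones are consecutive. We call $j$ the \textit{place} of $\lambda_j$.
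\end{definition}

\begin{theorem}\label{Th.main}
Let $f$ be a real entire function with $f(0)>0$. If $f(-z)/f(z)$ satisfies~\eqref{G}, then
\begin{equation}\label{main}
\V(1,\Delta_r,\Delta_{r+2},\ldots)=\#\{j:\ j\equiv r\ (\mathrm{mod}\ 2),\ \Re\lambda_j>0\},\qquad r=1,2.
\end{equation}
Otherwise the left-hand side is infinite for both values of $r$.
\end{theorem}

\begin{proof}
By~\eqref{V=ind} and Theorem~\ref{Th.index}, it suffices to show that the right-hand side of~\eqref{main} equals $N_r$. For a pole of order $d$, the matrix $H_\lambda$ is now a scalar $d\times d$ Hankel matrix. It has $A_d\neq0$ on the antidiagonal and zeroes below it, so its rank is $d$. Thus a nonreal pair in $\Pi$ contributes $d$ to each of $N_1$ and $N_2$. It also occupies $d$ odd and $d$ even places.

Let a pole $\mu>0$ of order $d$ occupy the places $q+1,\ldots,q+d$. The matrix $H_\mu$ stays nonsingular when the entries above the antidiagonal are shrunk to zero. Hence its signature is $0$ for even $d$ and $\sgn A_d$ for odd $d$.

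The zeroes and poles of $S$ in $(0,\mu)$ are the moduli of the real $\lambda_j$ with $j\leqslant q$, and their number has the parity of $q$. Since $S(0)=1$, the sign of $S$ immediately to the left of $\mu$ is $(-1)^q$. For odd $d$ we have $S(z)\sim A_d(\mu-z)^{-d}$, so $\sgn A_d=(-1)^q$. In both cases $\ind_+H_\mu$ is the number of odd integers among $q+1,\ldots,q+d$, and $\ind_-H_\mu$ is the number of even ones.
\end{proof}

\begin{remark}\label{rem.type}
Let $M(\rho)=\max_{|z|=\rho}|f(z)|$. By Jensen's formula, the mean of $\log^+|S|$ over the circle $|z|=\rho$ is at most $2\log^+M(\rho)+O(1)$. So~\eqref{main} holds unconditionally for functions of minimal exponential type, and in particular for those of order less than one. Some condition is needed in general: the function $e^{-z}$ has no zeroes, yet it violates~\eqref{G}, so both of its sequences have infinitely many sign changes.
\end{remark}

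The Taylor coefficients of the kernel $-(\Phi(u)-\Phi(v))/(u-v)$ form the matrix $T_2$. By Lemma~\ref{lem.kernel}, the equality $\kappa_2=\kappa<\infty$ means that $-\Phi$ is a generalized Nevanlinna function with $\kappa$ negative squares in the sense of M.\,G.\,Krein and H.\,Langer~\cite{KL}. In this case we call $f$ a \textit{generalized Hurwitz function of index} $\kappa$. By Pick's theorem, the index is zero exactly when $\Phi$ is an \textit{R}-function or a real constant. The case $\kappa=0$ of Theorem~\ref{Th.main} thus gives the following extension of the main theorem of~\cite{Tyaglov}.

\begin{corol}
Suppose that $f(z)$ and $f(-z)$ have no common zeroes. Then $\Phi$ is an \textit{R}-function or a constant if and only if~\eqref{G} holds and every zero $\mu$ of $f$ in $\overline\Pi$ is positive and simple, with an even number of zeroes of $f$, counting multiplicities, in $(-\mu,\mu)$. In this case the number of positive zeroes, finite or infinite, equals $\V(1,\Delta_1,\Delta_3,\ldots)$.
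\end{corol}

Since nonreal zeroes contribute equally to the two counts, we also obtain a theorem of Li\'enard--Chipart type that needs no growth assumption.

\begin{corol}
If $f$ has no positive zeroes, in particular if all $a_k\geqslant0$, then $\V(1,\Delta_1,\Delta_3,\ldots)=\V(1,\Delta_2,\Delta_4,\ldots)$.
\end{corol}

\begin{remark}
The function $f(z)=(1-z+z^2)(\cos z-\sin z)$ satisfies~\eqref{G}, and its zeroes are
\[
\tfrac\pi4,\ e^{i\pi/3},\ e^{-i\pi/3},\ -\tfrac{3\pi}4,\ \tfrac{5\pi}4,\ -\tfrac{7\pi}4,\ \ldots
\]
So its even minors change sign exactly once, and its odd minors change sign infinitely often. Its zeroes in $\Pi$ do not even satisfy the Blaschke condition.
\end{remark}

\subsection{Parametrization of the functions of finite index}

Condition~\eqref{G} can be replaced by an explicit formula.

\begin{theorem}\label{Th.param}
Let $f$ be as in~\eqref{f}, let $r\in\{1,2\}$, and let $\kappa$ be a nonnegative integer. Then $\V(1,\Delta_r,\Delta_{r+2},\ldots)=\kappa$ if and only if the following conditions hold:
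\begin{itemize}
\item[$1)$] exactly $\kappa$ of the $\lambda_j$ with $j\equiv r\ (\mathrm{mod}\ 2)$ lie in $\Pi$;
\item[$2)$] the sum $\sum_{|\lambda_j|\leqslant\rho}1/\lambda_j$ has a finite limit as $\rho\to\infty$;
\item[$3)$] for some $a\geqslant0$,
\[
\frac{f(-z)}{f(z)}=e^{-2az}P(z),\qquad P(z)=\lim_{\rho\to\infty}\prod_{|\lambda_j|\leqslant\rho}\frac{\lambda_j+z}{\lambda_j-z}.
\]
\end{itemize}
Moreover, let $(\lambda_j)$ be any symmetric sequence without finite limit points, listed as in Definition~\ref{def.reduced}, which satisfies $1)$, $2)$ and $\lambda_i+\lambda_j\neq0$ for all $i,j$. Then for every $a\geqslant0$ there is a real entire function with exactly these zeroes that satisfies~$3)$.
\end{theorem}

\begin{proof}
Assume $1)$. Outside some disc, the terms lying in $\Pi$ are positive and simple, and their places have the same parity. If there are infinitely many of them, denote them by $\mu_1<\mu_2<\cdots$. An odd number of terms stands between $\mu_k$ and $\mu_{k+1}$. So one of these is a negative number $-\nu_k$ with $\mu_k<\nu_k<\mu_{k+1}$. Define $h$ by~\eqref{h}, or put $h=1$ if only finitely many terms lie in $\Pi$. Define $b$ by~\eqref{b} using the remaining terms in $\Pi$. Let $\Lambda$ be the rest of the sequence; it lies in the open left half-plane.

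The terms used in $b$ and $h$ give a convergent contribution to the sum in $2)$, and they contribute $bh$ to $P$. Therefore $2)$ is equivalent to
\begin{equation}\label{Blaschke}
\sum_{\lambda\in\Lambda}|\Re(1/\lambda)|<\infty,
\end{equation}
which is the Blaschke condition for the points $-\lambda\in\Pi$. We have
\[
\frac{(\lambda+z)(\bar\lambda+z)}{(\lambda-z)(\bar\lambda-z)}=1+\frac{4z\Re\lambda}{(\lambda-z)(\bar\lambda-z)}.
\]
So under~\eqref{Blaschke} the contribution of $\Lambda$ to $P$ converges to a Blaschke product $B$ for $\Pi$. This product is meromorphic in $\mathbb C$, $B(0)=1$, and $P=bhB$.

\textit{Sufficiency.} Under $1)$--$3)$ we have $|S|\leqslant|bh|$ in $\Pi$. So~\eqref{G} holds by Lemma~\ref{lem.h}, and Theorem~\ref{Th.main} applies.

\textit{Necessity.} Theorem~\ref{Th.main} gives $1)$ and~\eqref{G}. By Lemma~\ref{lem.factor}, $S/(bh)$ is holomorphic and bounded in $\overline\Pi$. It has modulus one on the imaginary axis and equals $1$ at the origin. Its zeroes are the points $-\lambda$, $\lambda\in\Lambda$. The canonical factorization of bounded holomorphic functions gives~\eqref{Blaschke} and $S/(bh)=e^{-2az}B$ with $a\geqslant0$.

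\textit{Existence.} Take a real entire function $g$ with the zeroes $\lambda_j$ and $g(0)=1$. The function $e^{-2az}P(z)g(z)/g(-z)$ is real, entire and zero-free. It equals $1$ at the origin and turns into its reciprocal under $z\mapsto-z$. So it equals $e^{-2q(z)}$ with $q$ real, entire and odd. The function $f=e^qg$ has the required properties.
\end{proof}

\begin{remark}
For $f$ of genus at most two, Hadamard's factorization gives the formula in $3)$ with $a=a_1/a_0+\sum\Re(1/\lambda_j)$ whenever $2)$ holds. If $1)$ holds and $2)$ fails, this series diverges to $-\infty$. So for such functions, given $1)$, conditions $2)$ and $3)$ reduce to the single inequality $a_1/a_0+\sum\Re(1/\lambda_j)\geqslant0$.
\end{remark}

\subsection{Polynomials}

The Hurwitz minors of $p(z)=a_0z^n+\cdots+a_n$ are those of $f(z)=z^np(1/z)$. The map $z\mapsto1/z$ preserves $\Pi$ and reverses the order of the moduli. So Theorem~\ref{Th.main} and Remark~\ref{rem.type} give the following.

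\begin{theorem}\label{Th.poly}
Let $p$ be a real polynomial with $a_0>0$. Cancel the pairs $\pm\lambda$ among its zeroes, and list the rest as $|\lambda_1|\geqslant|\lambda_2|\geqslant\cdots$, keeping conjugate pairs together. Then $\V(1,\Delta_1,\Delta_3,\ldots)$ is the number of odd $j$ with $\Re\lambda_j>0$, and $\V(1,\Delta_2,\Delta_4,\ldots)$ is the number of even $j$ with $\Re\lambda_j>0$.
\end{theorem}

\begin{remark}
The sum of the two equalities is the Routh--Hurwitz theorem. To recover the generalized Hurwitz theorem of~\cite{Tyaglov}, recall Orlando's formula: $\Delta_{n-1}\neq0$ exactly when there is nothing to cancel. Hence $\Delta_{n-1},\Delta_{n-3},\ldots$ are all positive if and only if there is nothing to cancel and every zero in $\Pi$ has a place $j\equiv n\ (\mathrm{mod}\ 2)$. The last condition says that each such zero $\mu$ is real and simple, with an even number of zeroes in $(-\mu,\mu)$. This is the zero distribution of a generalized Hurwitz polynomial.
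\end{remark}

We now show that Theorem~\ref{Th.poly} cannot be refined, even for polynomials with only real zeroes. Let $\mathcal P_n$ be the set of monic polynomials of degree $n$ with $\Delta_1\cdots\Delta_n\neq0$ and with real zeroes $|\lambda_1|>\cdots>|\lambda_n|>0$. For $p\in\mathcal P_n$ define $\varepsilon(p),\delta(p)\in\{\pm\}^n$ by
\[
\varepsilon_j=\sgn(\Delta_j\Delta_{j-2}),\qquad\delta_j=-\sgn\lambda_j,\qquad\Delta_{-1}=\Delta_0=1.
\]
By Theorem~\ref{Th.poly}, these two sequences have equally many minus signs in odd places, and equally many in even places.

\begin{theorem}\label{Th.optimal}
Let $\Theta$ and $\Theta'$ be functions on $\{\pm\}^n$ such that $\Theta(\varepsilon(p))=\Theta'(\delta(p))$ for all $p\in\mathcal P_n$. Then $\Theta=\Theta'$, and this function depends only on the number of minus signs in odd places and the number of minus signs in even places.
\end{theorem}

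\begin{proof}
Let $g\in\mathcal P_k$, $h\in\mathcal P_l$ and $p(z)=g(z)\,t^lh(z/t)$, where $t>0$ is small. We claim that $p\in\mathcal P_{k+l}$ and that $\varepsilon(p)$ and $\delta(p)$ are the concatenations of the corresponding sequences of $g$ and $h$. For $\delta$ this is clear, and $\Delta_j(p)\to\Delta_j(g)$ as $t\to0$ for $j\leqslant k$.

By the dual Jacobi--Trudi formula, $\Delta_j$ is the Schur function of shape $(j,j-1,\ldots,1)$ in the variables $-\lambda_i$. Expand $\Delta_{k+j}(p)$ by the rule $s_\alpha(x,y)=\sum_\beta s_\beta(x)s_{\alpha/\beta}(y)$ (see~\cite{Macdonald}), where $x$ and $y$ correspond to the two factors of $p$. Only shapes $\beta$ with at most $k$ rows contribute. The lowest power of $t$ comes from $\beta=(k+j,\ldots,j+1)$. So for $0\leqslant j\leqslant l$,
\[
\Delta_{k+j}(p)=t^{j(j+1)/2}\big(g(0)^{j+1}\Delta_{k-1}(g)\Delta_j(h)+O(t)\big).
\]
This gives $\varepsilon_{k+j}(p)=\varepsilon_j(h)$ for $j\geqslant1$ and proves the claim.

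For linear polynomials $\varepsilon=\delta$. By concatenation, every sequence occurs as $\varepsilon(p)=\delta(p)$, so $\Theta=\Theta'$. Next, the cubic with zeroes $-4,3,2$ has the minors $-1,-10,-240$. So for it $\delta=(+,-,-)$ and $\varepsilon=(-,-,+)$. The cubic with zeroes $4,-3,-2$ has the minors $1,10,-240$. So for it $\delta=(-,+,+)$ and $\varepsilon=(+,+,-)$. Concatenating these cubics with linear factors, we see that $\Theta$ is invariant under every transposition of the places $j$ and $j+2$. Hence it is invariant under all permutations that preserve the parity of places.
\end{proof}

Theorem~\ref{Th.optimal} concerns identities only. We do not determine which individual pairs $(\varepsilon,\delta)$ are realized by a single polynomial.

\subsection{Matrix functions}

Let $F(z)=F_0(z^2)+zF_1(z^2)$ be an entire $m\times m$ matrix function with $\det F(0)\neq0$. Suppose that $\Phi=F_1F_0^{-1}$ has Hermitian Taylor coefficients. Then Theorem~\ref{Th.index} applies with $S(z)=F(-z)F(z)^{-1}$. As in Remark~\ref{rem.type}, condition~\eqref{G} holds if the entries of $F$ are of minimal exponential type. For the reversal of a monic matrix polynomial, the $\varphi_k$ are, up to sign, the Markov parameters of~\cite{ZD}. It remains to express $N_1$ and $N_2$ through $F$.

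\begin{theorem}
Suppose that $\ker F(z)\cap\ker F(-z)=\{0\}$ for all $z$. Then the poles of $S$ are the zeroes of $\det F$, and $\rank H_\lambda$ is the multiplicity of $\lambda$ as a zero of $\det F$. If $\mu>0$ is a simple pole of $F^{-1}$, then $H_\mu$ has the same positive and negative indices as the form
\begin{equation}\label{type}
\xi\mapsto-\xi^*F'(\mu)^*F(-\mu)\xi,\qquad\xi\in\ker F(\mu).
\end{equation}
In particular, $\kappa_2=0$ if and only if~\eqref{G} holds and every zero of $\det F$ in $\overline\Pi$ is a positive simple pole of $F^{-1}$ at which the form~\eqref{type} is positive definite.
\end{theorem}

\begin{proof}
Near any point $\lambda$ there are holomorphic matrix functions $X$ and $Y$ with $X(z)F(z)+Y(z)F(-z)=I$. Thus $F^{-1}=X+YS$, so $S$ and $F^{-1}$ have the same poles, of the same orders. Moreover, for a holomorphic vector germ $g$ at $\lambda$, the product $Sg$ is holomorphic if and only if $F^{-1}g$ is. The codimension of the space of such germs equals $\rank H_\lambda$ by the definition of $H_\lambda$. By the local Smith form, it also equals the multiplicity of the zero of $\det F$.

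At a simple pole $\mu$ we have $H_\mu=A_1$ and $\mathbb C^m=\operatorname{ran}F(\mu)\oplus F'(\mu)\ker F(\mu)$, with $F'(\mu)$ injective on $\ker F(\mu)$. The identity $S(z)F(z)=F(-z)$ gives $A_1F(\mu)=0$, and also $A_1F'(\mu)\xi=-F(-\mu)\xi$ for $\xi\in\ker F(\mu)$. So the form of $A_1$ is the direct sum of a zero form and~\eqref{type}. The latter is nondegenerate, because $\rank A_1=\dim\ker F(\mu)$. The last assertion now follows from Theorem~\ref{Th.index}, since multiple real poles contribute to $N_2$ (see the proof of Lemma~\ref{lem.Q}).
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{ADRS}
D.~Alpay, A.~Dijksma, J.~Rovnyak, and H.~de~Snoo.
\newblock {\em Schur functions, operator colligations, and reproducing kernel Pontryagin spaces}.
\newblock Birkh\"auser, Basel, 1997.

\bibitem{dB}
L.~de~Branges.
\newblock {\em Hilbert spaces of entire functions}.
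\newblock Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{ChebMei}
N.~G. Chebotarev and N.~N. Meiman.
\newblock The Routh--Hurwitz problem for polynomials and entire functions.
\newblock {\em Trudy Mat. Inst. Steklov.}, 26, 1949.

\bibitem{Dyachenko}
A.~Dyachenko.
\newblock Total nonnegativity of infinite Hurwitz matrices of entire and meromorphic functions.
\newblock {\em arXiv:1304.0801}, 2013.

\bibitem{Gantmacher}
F.~R. Gantmacher.
\newblock {\em The theory of matrices}, Vols.~1 and~2, Chapters X and XV.
\newblock Chelsea, New York, 1959.

\bibitem{GLR}
I.~Gohberg, P.~Lancaster, and L.~Rodman.
\newblock {\em Matrix polynomials}.
\newblock Academic Press, New York, 1982.

\bibitem{HT}
O.~Holtz and M.~Tyaglov.
\newblock Structured matrices, continued fractions, and root localization of polynomials.
\newblock {\em SIAM Rev.}, 54(3):421--509, 2012.

\bibitem{KWW}
M.~Kaltenb\"ack, H.~Winkler, and H.~Woracek.
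\newblock Generalized Nevanlinna functions with essentially positive spectrum.
\newblock {\em J. Operator Theory}, 55(1):17--48, 2006.

\bibitem{KL}
M.~G. Krein and H.~Langer.
\newblock \"Uber einige Fortsetzungsprobleme, die eng mit der Theorie hermitescher Operatoren im Raume $\Pi_\kappa$ zusammenh\"angen.~I.
\newblock {\em Math. Nachr.}, 77:187--236, 1977.

\bibitem{Macdonald}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{Marchenko}
V.~A. Marchenko.
\newblock {\em Sturm--Liouville operators and applications}.
\newblock Birkh\"auser, Basel, 1986.

\bibitem{Pivovarchik}
V.~Pivovarchik.
\newblock Symmetric Hermite--Biehler polynomials with defect.
\newblock {\em Oper. Theory Adv. Appl.}, 175:211--224, 2007.

\bibitem{PW1}
V.~Pivovarchik and H.~Woracek.
\newblock Shifted Hermite--Biehler functions and their applications.
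\newblock {\em Integral Equations Operator Theory}, 57(1):101--126, 2007.

\bibitem{PW2}
V.~Pivovarchik and H.~Woracek.
\newblock The square-transform of Hermite--Biehler functions. A geometric approach.
\newblock {\em Methods Funct. Anal. Topology}, 13(2):187--200, 2007.

\bibitem{Tyaglov}
M.~Tyaglov.
\newblock Generalized Hurwitz polynomials.
\newblock {\em arXiv:1005.3032}, 2010.

\bibitem{ZD}
X.~Zhan and A.~Dyachenko.
\newblock On generalization of classical Hurwitz stability criteria for matrix polynomials.
\newblock {\em arXiv:1909.13402}, 2019.

\end{thebibliography}

\end{document}
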